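\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\GW}{{\mathsf{GW}}}
\newcommand{\QMLE}{{\mathsf{QMLE}}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hpi}{{\widehat{\pi}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\Fn}[1]{\|#1\|_{\rm F}}
\newcommand{\Op}[1]{\|#1\|_{\rm op}}
\newcommand{\ip}[1]{\langle #1\rangle}
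\newcommand{\step}[2]{\overset{\rm (#1)}{#2}}

\begin{document}

\title{Covariance alignment: a short proof of the minimax rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covariance alignment asks for the permutation that relates the coordinates of two independent Gaussian samples with an unknown covariance. Han, Rigollet and Stepaniants determined its sample complexity and showed that a quasi MLE and the Gromov--Wasserstein estimator both attain it. We give a short proof of their theorem. One application of Gaussian concentration handles both estimators, with no expansion of the inverse sample covariance. For the lower bound we use a regression prior under which the data are conditionally Gaussian, so that the mutual information is an explicit log-determinant. The argument also removes a condition on the product of the sample sizes from the guarantee for the quasi MLE, and gives a lower bound for all dimensions and sample sizes.
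\end{abstract}

\tableofcontents

\section{Introduction}
Two studies may record the same variables on different subjects without agreeing on how the variables are labeled. Before such datasets can be pooled, the variables must be matched, and their covariance may be the only guide. Han, Rigollet and Stepaniants~\cite{HRS} modeled this task as \emph{covariance alignment}. One observes independent samples
\[
X_1,\dots,X_m \overset{iid}{\sim} \cN(0,\Sigma), \qquad Y_1,\dots,Y_n \overset{iid}{\sim} \cN(0,\Sigma^{\pi^\star}),
\]
where neither the $d\times d$ matrix $\Sigma\succ0$ nor the permutation $\pi^\star\in S_d$ is known. Here $(\Sigma^\pi)_{ij}=\Sigma_{\pi(i)\pi(j)}$, that is, $\Sigma^\pi=P_\pi\Sigma P_\pi^\top$ for the permutation matrix $P_\pi$. The loss of a guess $\pi$ is
\[
\Delta(\pi):=\Fn{\Sigma^\pi-\Sigma^{\pi^\star}}.
\]
Let $\hS_X=\frac1m\sum_iX_iX_i^\top$ and $\hS_Y=\frac1n\sum_iY_iY_i^\top$. The quasi maximum likelihood estimator (QMLE) and the Gromov--Wasserstein (GW) estimator are
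\begin{equation}\label{eq:estimators}
\hpi^\QMLE\in\argmin_{\pi\in S_d}\ip{P_\pi\hS_X^{-1}P_\pi^\top,\hS_Y},\qquad
\hpi^\GW\in\argmax_{\pi\in S_d}\ip{P_\pi\hS_XP_\pi^\top,\hS_Y},
\end{equation}
with ties broken arbitrarily. The second objective is convex in $P_\pi$, so $\hpi^\GW$ also maximizes it over all doubly stochastic matrices. Since there is nothing to estimate when $d=1$, we take $d\ge2$.

\subsection{Main results}
We give a new proof of the main theorem of~\cite{HRS}.

\begin{theorem}[{\cite[Theorem 1]{HRS}}]\label{thm:main}
There is a numerical constant $C$ such that, for $\Op{\Sigma}\le1$ and $\varepsilon\in(0,1)$, both estimators in~\eqref{eq:estimators} satisfy $\bE\Delta(\hpi)\le\varepsilon$ whenever
\begin{equation}\label{eq:complexity}
\min\{m,n\}\ge C\frac{d\log d}{\varepsilon^2}\quad\text{and}\quad mn\ge C\frac{d^3\log d}{\varepsilon^4}.
\end{equation}
Conversely, if some estimator has $\bE\Delta(\hpi)\le\varepsilon$ for all $\pi^\star$ and all $\Sigma\succ0$ with $\Op{\Sigma}\le1$, then~\eqref{eq:complexity} holds with another numerical constant $c>0$ in place of $C$.
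\end{theorem}

Three observations make the proof short.

\medskip\noindent (i) After whitening, both objectives are bilinear forms in two independent, orthogonally invariant random matrices. Clipping their eigenvalues makes the form a Lipschitz function of the Gaussian data. By invariance, clipping and inversion only multiply its mean by a positive scalar, so no bias has to be estimated.

\medskip\noindent (ii) The matrix that governs the QMLE has determinant $\pm1$. By the AM--GM inequality, its squared distance to the orthogonal group is at most the population gap of the objective. This supplies every deterministic bound that the QMLE needs.

\medskip\noindent (iii) For the lower bound, we let some coordinates be linear regressions on the others, with Gaussian coefficients. Given the regressors, the data stay Gaussian after the nuisance is integrated out, and they split into independent pairs of rows. Both conditions in~\eqref{eq:complexity} come from the mutual information of a single pair.

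\subsection{Related work}
\paragraph*{Covariance alignment} The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{HRS}. We keep its outline. For the upper bound, this means comparing the objective at $\hpi$ and at $\pi^\star$, taking a union bound over $S_d$, and using $\det\Sigma^\pi=\det\Sigma$ for the QMLE. For the lower bound, it means applying Fano's method to a random covariance that is far from most of its permutations. Section~\ref{sec:discussion} lists the steps that disappear.

\paragraph*{Concentration for sample covariances} Lipschitz bounds for functions of $GG^\top$ by way of a symmetric dilation are standard; see~\cite{GZ} and~\cite[Appendix B]{BC}. So is truncating a functional of the sample covariance before applying Gaussian concentration; see for example~\cite{KL}. Observation (ii) is a Gaussian instance of Talagrand's transport inequality~\cite{Tal}, though we prove it directly.

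\paragraph*{Database alignment and graph matching} Given the regressors, our hard instance is a Gaussian database alignment problem in the sense of Dai, Cullina and Kiyavash~\cite{DCK}, who showed that recovery in that model is governed by the mutual information of a matched pair. Comparison with a law under which the two datasets are independent is also standard in graph matching~\cite{HM,WXY}. Our contribution here is to embed database alignment in covariance alignment.

\subsection{Notation}
We write $\ip{A,B}=\Tr(AB^\top)$, and $\Fn{\cdot}$ and $\Op{\cdot}$ for the Frobenius and operator norms. Adjoints and Lipschitz constants of matrix maps refer to this inner product. A standard Gaussian matrix has i.i.d.\ $\cN(0,1)$ entries. We use $\KL$ for the Kullback--Leibler divergence, $I(\cdot\,;\cdot)$ for mutual information, and $\wedge,\vee$ for minimum and maximum. The letters $c,C,C_0,C_1,\dots$ denote positive numerical constants. Throughout,
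\[
N:=m\wedge n,\qquad r:=\frac{d\log d}{N}+\sqrt{\frac{d^3\log d}{mn}}.
\]
The textbook facts that we use are stated in Appendix~\ref{app:aux}. No result of~\cite{HRS} is assumed.

\section{Covariance alignment estimators}

\subsection{A common form}\label{sec:form}
Undoing $\pi^\star$ on the second sample relabels the candidates in~\eqref{eq:estimators} without changing their objective values or losses. To analyze the two estimators we may therefore take $\pi^\star=\id$. Put $A=\Sigma^{1/2}$ and write
\[
\hS_X=AUA,\qquad \hS_Y=AVA,\qquad U=\frac{GG^\top}{m},\qquad V=\frac{HH^\top}{n},
\]
where $G\in\bR^{d\times m}$ and $H\in\bR^{d\times n}$ are independent and standard Gaussian. For $\pi\in S_d$ and $P=P_\pi$, define a linear map on symmetric matrices by
\[
T_\pi(E)=\begin{cases}
\Sigma E\Sigma-(APA)E(APA)^\top&\text{for GW},\\
MEM^\top-E,\quad\text{where } M=APA^{-1},&\text{for the QMLE}.
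\end{cases}
\]
Each estimator does at least as well as $\id$ in its own objective, which reads
\begin{equation}\label{eq:basic}
\ip{T_\hpi(U),V}\le0\quad\text{for GW},\qquad \ip{T_\hpi(U^{-1}),V}\le0\quad\text{for the QMLE}.
\end{equation}
In both cases the population counterpart of the left side is the gap $\gamma_\pi:=\ip{T_\pi(I),I}$.

\subsection{Minimax optimality}
\begin{theorem}[Upper bound]\label{thm:upper}
Let $\Op{\Sigma}\le1$ and $\delta\in(0,1)$, and set $t=d\log d+\log(1/\delta)$ and $s=d+\log(1/\delta)$. If $N\ge C_0t$, then each estimator in~\eqref{eq:estimators} satisfies, with probability at least $1-\delta$,
\[
\Delta(\hpi)^2\le C\left(\frac tN+\sqrt{\frac{dst}{mn}}\right).
\]
For the GW estimator, $N\ge t$ suffices.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $d\ge2$, all $m,n\ge1$ and every estimator $\hpi$, there are $\pi^\star\in S_d$ and $\Sigma\succ0$ with $\Op{\Sigma}\le1$ under which
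\[
\bP\big(\Delta(\hpi)^2\ge c\,(d\wedge r)\big)\ge\frac14.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by integrating the tail and solving for $m$ and $n$; see Appendix~\ref{app:main}. Theorems 2--4 of~\cite{HRS} follow as well. Their bound for the QMLE assumes in addition that $mn\ge C_0dst$, a condition which they expected to be unnecessary. Their lower bound is $\bE\Delta(\hpi)^2\ge cr$ for $N\ge\log d$ and $m\vee n\ge d$, and in that range $r\le2d$.

\section{Proof of upper bounds}\label{sec:upper}
We prove Theorem~\ref{thm:upper} for both estimators at once, assuming $N\ge C_0t$ with $C_0$ large. The remaining range $t\le N<C_0t$ for GW only requires a change of constants, made in Appendix~\ref{app:GW}. We first show that the gap $\gamma_\pi$ controls both the loss and the size of $T_\pi$. We then show that the left side of~\eqref{eq:basic} concentrates around a multiple of the gap.

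\subsection{The population gap}
Set $\kappa=0$ for GW and $\kappa=1$ for the QMLE.

\begin{lemma}\label{lem:gap}
For every $\pi$ we have $\Delta(\pi)^2\le4\gamma_\pi$. If $E$ is symmetric and $\Op{E-I}\le b$, then
\[
\Fn{T_\pi(E)}\vee\Fn{T_\pi^*(E)}\le(1+b)\big(2\sqrt{\gamma_\pi}+\kappa\gamma_\pi\big)+2b\sqrt d.
\]
\end{lemma}
\begin{proof}
We drop $\pi$ from the notation. For GW, $T(I)=A(\Sigma-\Sigma^\pi)A$. Hence $\gamma=\ip{\Sigma-\Sigma^\pi,\Sigma}=\Delta^2/2$, and since $\Op A\le1$,
\[
\Fn{T(E)}\le\Fn{T(I)}+\Fn{T(E-I)}\le\Delta+2b\sqrt d.
\]
Passing to $T^*$ replaces $P$ by $P^\top$, which does not change $\Delta$.

For the QMLE, let $O$ be the orthogonal polar factor of $M$ and put $R=M-O$. The singular values $\sigma_i$ of $M$ have product $|\det M|=1$, so $\sum_i\sigma_i\ge d$ by AM--GM. Therefore
\[
\Fn R^2=\sum_{i=1}^d(\sigma_i-1)^2\le\sum_{i=1}^d\sigma_i^2-d=\gamma.
\]
Since $AP=MA=OA+RA$, we have the identities
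\begin{align*}
P^\top\Sigma P-\Sigma&=(AP)^\top(RA)+(RA)^\top(OA),\\
T(E)&=REO^\top+OER^\top+RER^\top+O(E-I)O^\top-(E-I).
\end{align*}
Taking Frobenius norms gives $\Delta\le2\sqrt\gamma$ and the bound on $T(E)$. For $T^*$, transpose $M$, $O$ and $R$ in the second identity.
\end{proof}

\subsection{Good event and clipping}
Let $\rho_m=21\sqrt{s/m}$ and $\rho_n=21\sqrt{s/n}$. Let $\tU$ be the matrix obtained from $U$ by moving each eigenvalue to the nearest point of $[1-\rho_m,1+\rho_m]$, and define $\tV$ from $V$ and $\rho_n$ in the same way.

Note that $s\le2t$, and that the integer $m\ge t$ is at least $d$. Apply Lemma~\ref{lem:gauss}(ii) with $x=\sqrt{2\log(8/\delta)}\le2\sqrt s$. With probability at least $1-\delta/4$, all singular values of $G/\sqrt m$ are within $a:=3\sqrt{s/m}\le5$ of $1$, and then $\Op{U-I}\le a(2+a)\le\rho_m$. The same applies to $H$, so
\begin{equation}\label{eq:good}
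\bP(\tU\ne U)\le\delta/4,\qquad\bP(\tV\ne V)\le\delta/4.
\end{equation}
We take $C_0$ large enough that $\rho_m,\rho_n\le1/2$.

\begin{lemma}\label{lem:clip}
Let $W$ be $\tU$ or $\tU^{-1}$. Then $\Op{W-I}\le2\rho_m$, we have $\bE W=\alpha I$ for some $\alpha\ge1/2$, and the map $G\mapsto W$ is $(8/\sqrt m)$-Lipschitz. The same holds for $\tV$, with $(H,n)$ in place of $(G,m)$.
\end{lemma}
\begin{proof}
The bounds $\Op{W-I}\le2\rho_m$ and $W\succeq I/2$ hold eigenvalue by eigenvalue. For orthogonal $O$, replacing $G$ by $OG$ preserves its law and replaces $W$ by $OWO^\top$. Thus $\bE W$ commutes with every $O$ and is a multiple of $I$.

Write $W=h(U)$, where $h$ is the clipping function or its reciprocal. As $\rho_m\le1/2$, the function $f(x)=h(x^2)$ is $4\sqrt2$-Lipschitz. Moreover $W$ is the upper left block of $f(Z)=h(Z^2)$, where
\[
Z=\frac1{\sqrt m}\begin{pmatrix}0&G\\G^\top&0\end{pmatrix}.
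\]
Since $G\mapsto Z$ is $\sqrt{2/m}$-Lipschitz, Lemma~\ref{lem:calculus} gives the last claim.
\end{proof}

\subsection{Lower bound of the loss difference}\label{sec:difference}
Take $W=\tU$ for GW and $W=\tU^{-1}$ for the QMLE, and put $F_\pi(G,H)=\ip{T_\pi(W),\tV}$. By independence and Lemma~\ref{lem:clip},
\[
\bE F_\pi=\ip{T_\pi(\bE W),\bE\tV}\ge\gamma_\pi/4.
\]
For two inputs $(G,H)$ and $(G',H')$, bilinearity gives
\[
F_\pi(G,H)-F_\pi(G',H')=\ip{W-W',T_\pi^*(\tV)}+\ip{T_\pi(W'),\tV-\tV'}.
\]
By Cauchy--Schwarz and Lemmas~\ref{lem:gap} and~\ref{lem:clip}, the function $F_\pi$ is Lipschitz with constant
\begin{align*}
\Lambda_\pi&:=\frac{8}{\sqrt m}\big(4\sqrt{\gamma_\pi}+2\kappa\gamma_\pi+4\rho_n\sqrt d\big)+\frac{8}{\sqrt n}\big(4\sqrt{\gamma_\pi}+2\kappa\gamma_\pi+4\rho_m\sqrt d\big)\\
&\le C\left(\frac{\sqrt{\gamma_\pi}+\kappa\gamma_\pi}{\sqrt N}+\sqrt{\frac{ds}{mn}}\right).
\end{align*}
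By Lemma~\ref{lem:gauss}(i) and a union bound, outside an event of probability $d!\,e^{-2t}\le\delta/4$ we have
\[
F_\pi\ge\gamma_\pi/4-2\Lambda_\pi\sqrt t\qquad\text{for all }\pi\in S_d.
\]
On the other hand, $F_\hpi\le0$ outside an event of probability $\delta/2$, by~\eqref{eq:basic} and~\eqref{eq:good}. So with probability at least $1-\delta$, the gap $\gamma=\gamma_\hpi$ satisfies
\[
\gamma\le C_1\left(\sqrt{\frac{t\gamma}{N}}+\kappa\gamma\sqrt{\frac tN}+\sqrt{\frac{dst}{mn}}\right)
\step{a}{\le}\frac\gamma2+C_1^2\frac tN+C_1\sqrt{\frac{dst}{mn}}.
\]
Step (a) applies $xy\le x^2+y^2/4$ to the first term and takes $C_0\ge16C_1^2$ for the second. Since $\Delta(\hpi)^2\le4\gamma$, Theorem~\ref{thm:upper} follows.\qed

\section{Proof of lower bounds}\label{sec:lower}
We first prove Theorem~\ref{thm:lower} for $d\ge d_0$, where $d_0$ is a large numerical constant. Section~\ref{sec:prior} builds a prior under which many mismatched coordinates force a large loss. Section~\ref{sec:info} shows that every estimator mismatches many coordinates. Section~\ref{sec:small} treats $d<d_0$ with two hypotheses.

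\subsection{Construction of the prior}\label{sec:prior}
Let $\ell=\lfloor d/8\rfloor$, $k=6\ell$ and $p=d-k\ge2\ell$. We call the first $k$ coordinates \emph{responses} and the other $p$ \emph{regressors}. Let $\pi^\star$ permute the responses uniformly at random and fix the regressors. Independently, let $B\in\bR^{k\times p}$ have i.i.d.\ $\cN(0,\eta^2)$ entries with $\eta^2=(d\wedge r)/(9d^2)$, and set
\[
\Sigma=\frac14LL^\top=\frac14\begin{pmatrix}I_k+BB^\top&B\\B^\top&I_p\end{pmatrix},\qquad L=\begin{pmatrix}I_k&B\\0&I_p\end{pmatrix}.
\]
Always $\Sigma\succ0$ and $\Op\Sigma\le(1+\Op B)^2/4$. By Lemma~\ref{lem:gauss}(ii), $\Op B\le3\eta\sqrt d\le1$ with probability at least $1-e^{-d/2}$. Hence
\begin{equation}\label{eq:admissible}
\bP(\Op\Sigma>1)\le e^{-d/2}.
\end{equation}
An estimator need not fix the regressors, so the next lemma ranges over all of $S_d$.

\begin{lemma}\label{lem:sep}
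With probability at least $1-d!\,e^{-\ell^2/11}$, every $\tau\in S_d$ that moves at least $3\ell$ responses satisfies $\Fn{\Sigma^\tau-\Sigma}^2\ge\eta^2\ell^2/32$.
\end{lemma}
\begin{proof}
Fix such a $\tau$. By repeatedly selecting a moved response $i$ and discarding $\tau(i)$ and $\tau^{-1}(i)$, we find a set $J$ of $\ell$ responses with $\tau(J)\cap J=\emptyset$. As $p\ge2\ell$, there is also a set $J'$ of $\ell$ regressors with $\tau(J')\cap J=\emptyset$.

Condition on the rows of $B$ outside $J$. They determine every entry of $\Sigma$ whose two indices lie outside $J$, and hence the $J\times J'$ block of $\Sigma^\tau$. The same block of $4\Sigma$ still has i.i.d.\ $\cN(0,\eta^2)$ entries. So the $J\times J'$ block of $4(\Sigma-\Sigma^\tau)/\eta$ is a vector $z\sim\cN(\mu,I_{\ell^2})$ for some $\mu$, and Markov's inequality gives
\[
\bP\big(\|z\|^2\le\ell^2/2\big)\le e^{\ell^2/4}\,\bE e^{-\|z\|^2/2}=e^{\ell^2/4}\,2^{-\ell^2/2}e^{-\|\mu\|^2/4}\le e^{-\ell^2/11}.
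\]
A union bound over $\tau$ finishes the proof.
\end{proof}

\subsection{Upper bounding the mutual information}\label{sec:info}
Since $2X_j$ is $L$ times a standard Gaussian vector, the data can be generated as follows. Let $b_i^\top$ be the rows of $B$. Draw standard Gaussian $G\in\bR^{p\times m}$, $H\in\bR^{p\times n}$, $\xi_i\in\bR^m$ and $\zeta_i\in\bR^n$, independently of each other and of $(B,\pi^\star)$, and put
\[
u_i=G^\top b_i+\xi_i,\qquad v_i=H^\top b_i+\zeta_i,\qquad i=1,\dots,k.
\]
The rows of $2[X_1,\dots,X_m]$ are $u_1,\dots,u_k$ followed by those of $G$. The rows of $2[Y_1,\dots,Y_n]$ are $v_{\pi^\star(1)},\dots,v_{\pi^\star(k)}$ followed by those of $H$. Given $(G,H)$, the pairs $(u_i,v_i)$ are i.i.d.\ Gaussian vectors.

\begin{lemma}\label{lem:info}
$I(u_1;v_1\mid G,H)\le\frac p2\min\{N\eta^2,\,mn\eta^4\}$.
\end{lemma}
\begin{proof}
Fix $(G,H)$ and drop the subscript. Then $\Cov(u)\succeq I$, $\Cov(v)=I+\eta^2H^\top H$, and the cross-covariance is $\Gamma=\eta^2G^\top H$. Write $\Cov(v)=S+D$, where $S=\Cov(v\mid u)$ and $D=\Gamma^\top\Cov(u)^{-1}\Gamma$. We have $S\succeq I$ because $\zeta$ is independent of $(b,u)$. Therefore
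\[
2I(u;v)\step{a}{=}\log\frac{\det(S+D)}{\det S}\step{b}{\le}\Tr(S^{-1}D)\le\Tr(D)\step{c}{\le}\min\big\{\eta^2\Fn H^2,\ \eta^4\Fn{G^\top H}^2\big\}.
\]
Here (a) is the formula for Gaussian entropy, (b) is $\log(1+x)\le x$, and (c) uses $D\preceq\Cov(v)-I$ and $D\preceq\Gamma^\top\Gamma$. Now average, using $\bE\Fn H^2=pn$ and $\bE\Fn{G^\top H}^2=pmn$. Exchanging $u$ and $v$ gives the remaining bound $pm\eta^2/2$.
\end{proof}

Let $\bP$ be the law of $(\pi^\star,G,H,(u_i,v_i)_{i\le k})$. Let $\bQ$ be the same law, except that given $(G,H)$ the vectors $u_i$ and $v_i$ are drawn independently from their conditional marginals. Then
\[
\KL(\bP\|\bQ)=k\,I(u_1;v_1\mid G,H)\le\frac{d^2}8\min\{N\eta^2,mn\eta^4\}\step{d}{\le}\frac{d\log d}{36}.
\]
For (d), bound $r$ by twice the larger of its two terms. This gives $N\eta^2\le\frac{2\log d}{9d}$ or $mn\eta^4\le\frac{4\log d}{81d}$.

Let $\cA$ be the event that $\hpi(i)=\pi^\star(i)$ for at least $3\ell$ responses $i$. Under $\bQ$, the $v_i$ are i.i.d.\ given $(\pi^\star,G,H,u_1,\dots,u_k)$, with a law depending only on $H$. The data are therefore independent of $\pi^\star$, and
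\[
\bQ(\cA)\le\binom k{3\ell}\frac{(k-3\ell)!}{k!}=\frac1{(3\ell)!}.
\]
Since $\log((3\ell)!)\sim\frac38d\log d$, Lemma~\ref{lem:fano} gives, for $d\ge d_0$,
\[
\bP(\cA)\le\frac{(d\log d)/36+\log2}{\log((3\ell)!)}\le\frac14.
\]
Outside $\cA$, the permutation $\tau=\hpi\circ(\pi^\star)^{-1}$ moves at least $3\ell$ responses, and $\Delta(\hpi)=\Fn{\Sigma^\tau-\Sigma}$. By~\eqref{eq:admissible} and Lemma~\ref{lem:sep}, for $d\ge d_0$ the event
\[
\Op\Sigma\le1\quad\text{and}\quad\Delta(\hpi)^2\ge\eta^2\ell^2/32\ge c\,(d\wedge r)
\]
has probability at least $1/2$ over the prior and the data. Its conditional probability is then at least $1/2$ for some value of $(\Sigma,\pi^\star)$, which necessarily has $\Op\Sigma\le1$. This proves Theorem~\ref{thm:lower} for $d\ge d_0$.

\subsection{Bounded dimension}\label{sec:small}
For $2\le d<d_0$ we have $r\le C/N$. Let $\theta=1/(2\sqrt N)$, let $\Sigma_0=\mathrm{diag}(1-\theta,1,\dots,1)$, and let $\tau$ exchange the first two coordinates. Compare the parameter $(\Sigma_0,\id)$ with $(\Sigma_0,\tau)$ if $n\le m$, and with $(\Sigma_0^\tau,\tau)$ if $m<n$. Only the smaller sample changes its law, so the KL divergence is $N\theta^2/(2-2\theta)\le1/4$. By Pinsker's inequality the total variation distance is at most $1/2$. By the triangle inequality, the two losses of any permutation add up to at least $\Fn{\Sigma_0-\Sigma_0^\tau}=\sqrt2\,\theta$. Hence under one of the two parameters, $\Delta(\hpi)^2\ge\theta^2/2=1/(8N)$ with probability at least $1/4$. This completes the proof of Theorem~\ref{thm:lower}.\qed

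\section{Discussion}\label{sec:discussion}
We compare the argument with that of~\cite{HRS}, referring to the arXiv version of November 2023.

\subsection{Comparison of the upper bounds}
In~\cite{HRS} the two estimators are analyzed separately, each with three good events. The analysis of GW there is already short. The QMLE further requires a Taylor expansion of $\hS_X^{-1}$, two remainder estimates and a trace--Frobenius inequality. Here one argument covers both estimators. Orthogonal invariance replaces the expansion and its remainders, and one line of AM--GM replaces the trace--Frobenius inequality.

Our proof also avoids two steps of that analysis which need repair. First, it reduces to $m\ge n$ by exchanging the samples, but this exchange changes the QMLE. The order matters, because the Taylor remainder contributes a term $d^3/m^2$ to the squared loss, and this can far exceed $r$ when $m\ll n$. Second, the proof of~\cite[Lemma 2]{HRS} uses $\Op{APA^{-1}}=1$, whereas this norm equals $2$ for $A=\mathrm{diag}(1,1/2)$ and $P$ the transposition. Theorem~\ref{thm:upper} confirms that the stated result is correct.

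\subsection{Comparison of the lower bounds}
The prior of~\cite{HRS} is a conditioned Rademacher perturbation of $I/2$, under which the data follow a Gaussian mixture. Separation is proved there by applying the Hanson--Wright inequality to an explicit quadratic form in the entries of the perturbation. The two terms of the rate need separate information bounds. The second passes through superadditivity of the KL divergence, a reduction to equal sample sizes, a determinant formula for a $\chi^2$-divergence and an exponential moment estimate. With the regression prior, separation is a Gaussian small-ball estimate, and both information bounds are the single display in the proof of Lemma~\ref{lem:info}.

\appendix
\section{Auxiliary lemmas}\label{app:aux}
\begin{lemma}[Gaussian concentration]\label{lem:gauss}
Let $x\ge0$.
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 5.6]{BLM}} If $g$ is a standard Gaussian vector and $F$ is $\Lambda$-Lipschitz, then $\bP(F(g)<\bE F(g)-\Lambda x)\le e^{-x^2/2}$.
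\item[(ii)] {\rm\cite[Theorem II.13]{DS}} If $G$ is a standard Gaussian $a\times b$ matrix with $a\le b$, then each of the events $\sigma_{\max}(G)>\sqrt b+\sqrt a+x$ and $\sigma_{\min}(G)<\sqrt b-\sqrt a-x$ has probability at most $e^{-x^2/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:calculus}
If $f:\bR\to\bR$ is $\Lambda$-Lipschitz and $Z,Z'$ are symmetric, then $\Fn{f(Z)-f(Z')}\le\Lambda\Fn{Z-Z'}$.
\end{lemma}
\begin{proof}
Let $(\lambda_i,w_i)$ and $(\lambda_j',w_j')$ be orthonormal eigenpairs of $Z$ and $Z'$. Then $w_i^\top(f(Z)-f(Z'))w_j'=(f(\lambda_i)-f(\lambda_j'))\,w_i^\top w_j'$. Square, sum over $i,j$, and compare with the same identity for $f(x)=x$.
\end{proof}

\begin{lemma}[Fano and Pinsker]\label{lem:fano}
For probability measures $\bP,\bQ$ and an event $\cA$,
\[
\bP(\cA)\log\frac1{\bQ(\cA)}\le\KL(\bP\|\bQ)+\log2,\qquad|\bP(\cA)-\bQ(\cA)|\le\sqrt{\KL(\bP\|\bQ)/2}.
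\]
\end{lemma}
\begin{proof}
For the first bound, apply the data processing inequality to the indicator of $\cA$ and bound the binary entropy by $\log2$. The second is~\cite[Theorem 4.19]{BLM}.
\end{proof}

\section{Deferred proofs}
\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Assume~\eqref{eq:complexity} with $C\ge2C_0$, and let $x_0=N/(2C_0)$. For $0<x\le x_0$, Theorem~\ref{thm:upper} applies with $\delta=e^{-x}$. As $t\le(1+x)d\log d$ and $s\le(1+x)d$, it gives $\bP(\Delta(\hpi)^2>C_2(1+x)r)\le e^{-x}$. Also $\Delta(\hpi)^2\le d$ always, since $0\preceq\Sigma^\pi\preceq I$ for every $\pi$. Integrating the tail,
\[
\bE\Delta(\hpi)^2\le2C_2r+de^{-x_0}\le2C_2r+\frac{2C_0d}N\le(2C_2+4C_0)\,r.
\]
By~\eqref{eq:complexity}, $r\le(C^{-1}+C^{-1/2})\varepsilon^2$. So $\bE\Delta(\hpi)\le\varepsilon$ once $C$ is large enough.

Conversely, if $\bE\Delta(\hpi)\le\varepsilon$ for all admissible parameters, Theorem~\ref{thm:lower} gives $d\wedge r\le C_3\varepsilon^2$. If $r\le d$, this says $r\le C_3\varepsilon^2$. Otherwise $d\le C_3\varepsilon^2$, and then $r\le2d^2\le2C_3^2\varepsilon^2$. In both cases each term of $r$ is at most a constant times $\varepsilon^2$, which is~\eqref{eq:complexity} with a smaller constant.\qed

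\subsection{The remaining range for the GW estimator}\label{app:GW}
Suppose only that $N\ge t$. Then~\eqref{eq:good} still holds, and $\rho_m,\rho_n\le30$. We have $\tU\succeq0$ and $\Op{\tU-I}\le\rho_m$. The proof of Lemma~\ref{lem:clip}, in which $f$ is now $2\sqrt{31}$-Lipschitz, shows that $G\mapsto\tU$ is $(16/\sqrt m)$-Lipschitz and that $\bE\tU=\alpha I$. The variable $q=\Tr(U)/d$ has $\bE q=1$ and $\bE q^2=1+2/(md)\le2$. By Cauchy--Schwarz and~\eqref{eq:good},
\[
\alpha\ge\bE\big[q\,\mathbf 1\{\tU=U\}\big]\ge1-\sqrt{2\cdot\tfrac14}\ge\tfrac14.
\]
The same holds for $\tV$. Section~\ref{sec:difference} now applies with $\bE F_\pi\ge\gamma_\pi/16$ and larger numerical constants in $\Lambda_\pi$. Since $\kappa=0$, its step (a) needs no condition on $C_0$.\qed

\end{document}
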